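# Constraint correlation functions of the Ising model in the domain-wall scaling limit: all orders and all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the correlation functions of the Ising model at fixed magnetization. For the periodic chain in the zero-temperature scaling limit, where only the two-point function was known, we express the $p$-point function, for every $p$, through a single integral of a Bessel function. At generic momenta it reduces to a finite combination of two-point functions. We then prove that the same scaling functions describe the model in every dimension $d\ge2$ and at every temperature below $T_c$. This holds in periodic boxes $N\times L^{d-1}$, for all lengths $N$ from a fixed power of $L$ up to any multiple of the correlation length of the cylinder. The oscillations with the magnetization found for the chain therefore also occur in two and three dimensions.

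## I. Introduction

At low temperature, the long-distance physics of the Ising chain is that of a dilute gas of domain walls. The same is expected of a $d$-dimensional ferromagnet shaped as a long bar, with interfaces across the bar in the role of the walls. Privman and Fisher [1] used this picture to describe the finite-size rounding of the transition in a field, and Borgs and Imbrie [2] justified it for the partition function at low enough temperature. It also accounts for the multi-domain states seen in simulations of narrow pores [3].

Less is known when the magnetization is fixed. Its probability distribution function (PDF) has been computed for the chain [4,5]. In higher dimensions, Wulff theory identifies the dominant shape, droplet or slab, in boxes of fixed aspect ratio [6,7]. Correlation functions at fixed magnetization, or constraint correlation functions, have attracted attention because they enter the Functional Renormalization Group (FRG) equations for the PDF [8,9]. Simulations at $T_c$ show that one Fourier mode of the two-point function oscillates with the magnetization in two dimensions, while none does in three [9,10]. Balog and Rançon [10] related such oscillations to domain walls by solving the chain. With $\xi$ the correlation length, $\zeta=N/2\xi$, $s$ the magnetization per spin and $2\pi n/N$ the momentum, they obtained

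$$
g_\zeta(n;s)=2\zeta\sqrt{1-s^2}\int_{|s|}^1dt\,\frac{\sin((1-t)n\pi)}{n\pi}\,\frac{I_0(\zeta\sqrt{t^2-s^2})}{I_1(\zeta\sqrt{1-s^2})}. \tag{1}
$$

We know of no published counterpart of this formula at higher order or in higher dimension.

Here we provide both. We first compute all the constraint correlation functions of the chain. We then prove that they are also the limits of those of the $d$-dimensional model in long boxes, for every $d\ge2$ and $T<T_c$, once the spins are measured in units of the spontaneous magnetization. This does not follow from fixed-field scaling, because the constraint selects an event of vanishing probability. For boxes of polynomial length, this probability is exponentially small in $L$.

Section II sets up the finite-size problem. Section III treats the chain, and Sec. IV treats higher dimensions. Consequences and limitations are discussed in Sec. V. The two appendices contain the spectral and Fourier estimates.

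## II. Finite-size constraint correlation functions

We consider a ring of $N$ slices. Each slice is a periodic lattice $(\mathbb Z/L\mathbb Z)^{d-1}$ with $A=L^{d-1}$ sites $\mathbf r$, and the chain corresponds to $A=1$. The spins $\sigma_{j,\mathbf r}=\pm1$ have nearest-neighbor coupling $K>0$. We write $\langle\cdots\rangle_S$ for the zero-field average conditioned on the total magnetization being $S$, with $S\equiv NA \pmod 2$. The quantities of interest are

$$
G_N^{(p)}=\langle\sigma_{j_1,\mathbf r_1}\cdots\sigma_{j_p,\mathbf r_p}\rangle_S
\quad\text{and}\quad
\langle\tilde\sigma_{n_1}\cdots\tilde\sigma_{n_p}\rangle_S,\qquad
\tilde\sigma_n=\frac1{NA}\sum_{j,\mathbf r}e^{-2\pi i nj/N}\sigma_{j,\mathbf r}. \tag{2}
$$

Let $T$ be the symmetric slice-to-slice transfer matrix, which is positive definite. We normalize it so that its two largest eigenvalues are $e^{\pm\epsilon}$. The correlation length of the infinite cylinder is then $\xi=1/2\epsilon$, and we set $\zeta_N=N\epsilon$.

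A field is included through $T(\eta)=e^{\eta\hat m}T$, where $\hat m=A^{-1}\sum_{\mathbf r}\sigma_{\mathbf r}$. The part of $T^\ell$ in which the first $\ell$ slices carry magnetization $S$ is

$$
\mathbf T_\ell(S)=\int_{-\pi A/2}^{\pi A/2}\frac{dy}{\pi A}\,e^{-iyS/A}\,T(iy)^\ell. \tag{3}
$$

The constraint partition function is $\mathbf Z_N(S)=\mathrm{Tr}\,\mathbf T_N(S)$. For $j_1<\dots<j_p$, with cyclic gaps $N_a=j_{a+1}-j_a$,

$$
\mathbf Z_N(S)\,G^{(p)}_N=\int_{-\pi A/2}^{\pi A/2}\frac{dy}{\pi A}\,e^{-iyS/A}\,\mathrm{Tr}\prod_{a=1}^p\sigma_{\mathbf r_a}T(iy)^{N_a}. \tag{4}
$$

Throughout, $c$ and $C$ denote positive constants independent of $N$ and $L$. At fixed $K$, large values of $y$ are suppressed:

$$
|T(iy)^\ell(\sigma,\sigma')|\le e^{-c\ell y^2/A}\,T^\ell(\sigma,\sigma'),\qquad \ell\ge2,\quad |y|\le\pi A/2. \tag{5}
$$

To see this, we use the conditioning argument of Dobrushin and Tirozzi [11]. Among the sites of the $\ell-1$ inner slices, choose a fraction at least $1/(2d+1)$ that are pairwise non-adjacent. Given all other spins, the chosen ones are independent and feel fields of size at most $2dK$. Each therefore contributes a factor of squared modulus at most $1-\sin^2(y/A)/\cosh^2(2dK)$.

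## III. Scaling limit of the chain

In this section $A=1$. We let $N,K\to\infty$ with $\zeta_N\simeq Ne^{-2K}\to\zeta$ and $S/N\to s\in(-1,1)$.

### A. Constraint partition function

A configuration with $m$ up domains has relative weight $e^{-4Km}$. With $N_\pm=(N\pm S)/2$, there are $\frac Nm\binom{N_+-1}{m-1}\binom{N_--1}{m-1}$ such configurations. After multiplication by $N/2$, the total weight tends to the known result [4]

$$
w_\zeta(s)=\sum_{m\ge1}\frac{\zeta^{2m}\,[(1-s^2)/4]^{m-1}}{2\,m!\,(m-1)!}=\frac{\zeta I_1(\zeta\sqrt{1-s^2})}{\sqrt{1-s^2}}. \tag{6}
$$

The finite-$N$ terms are dominated by a series of the same form. The conditioned chain therefore converges to the following gas of walls on the unit circle. One draws $m$ with probability proportional to the $m$-th term of Eq. (6), with $m=1$ if $\zeta=0$. One then cuts each of the lengths $(1\pm s)/2$ into $m$ uniformly distributed pieces, alternates them, and applies a uniform rotation.

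We denote the spin correlations of this gas by $g^{(p)}_\zeta(x_1,\dots,x_p;s)$. By construction, they are jointly continuous in $\zeta$, $s$ and the positions. Their Fourier coefficients are written $g_\zeta^{(p)}(n_1,\dots,n_p;s)$, and the function in Eq. (1) is $g_\zeta(n;s)=2g^{(2)}_\zeta(n,-n;s)$.

Let $H=\zeta\hat\sigma_x+h\hat\sigma_z$, in terms of Pauli matrices, and let $\omega=\sqrt{\zeta^2+h^2}$. In the expansion of $e^{lH}$ in powers of $\zeta$, each $\hat\sigma_x$ creates a wall. Hence

$$
\mathrm{Tr}\,e^{H}=2\cosh\omega=2\cosh h+\int_{-1}^1ds\,e^{hs}w_\zeta(s). \tag{7}
$$

Likewise, for ordered points with cyclic gaps $l_1,\dots,l_p$,

$$
\mathcal G_p(h)\equiv\mathrm{Tr}\prod_{a=1}^p\hat\sigma_ze^{l_aH}=e^h+(-1)^pe^{-h}+\int_{-1}^1ds\,e^{hs}\,w_\zeta(s)\,g^{(p)}_\zeta(x_1,\dots,x_p;s). \tag{8}
$$

The same expansion, for the off-diagonal element of $e^{lH}$, gives the classical kernel of the telegraph process [12],

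$$
\frac{\sinh(l\omega)}{\omega}=\frac12\int_{-l}^{l}ds\,e^{hs}I_0\big(\zeta\sqrt{l^2-s^2}\big). \tag{9}
$$

Since $e^{lH}=(\partial_l+H)\sinh(l\omega)/\omega$, the matrix elements in the eigenbasis $\tau=\pm$ of $\hat\sigma_z$ are

$$
(e^{lH})_{\tau\tau'}=\delta_{\tau\tau'}e^{\tau lh}+\int_{-l}^lds\,e^{hs}\kappa_{\tau\tau'}(s), \tag{10}
$$

with $\kappa_{\tau,-\tau}=\zeta I_0/2$ and $\kappa_{\tau\tau}=(\partial_l-\tau\partial_s)I_0/2$. For $l\le1$ and bounded $\zeta$, these kernels, extended by zero, have total variation $O(\zeta)$.

### B. Constraint correlation functions in real space

To invert Eq. (8), we pass to the eigenbasis of $H$, with eigenvalues $\tau\omega$. There, $\hat\sigma_z$ has diagonal elements $\tau h/\omega$ and off-diagonal elements $\zeta/\omega$. For $\boldsymbol\tau\in\{\pm\}^p$, let $[\boldsymbol\tau]=\prod_a\tau_a$ and $t=\sum_a\tau_al_a$, and let $2k$ be the number of sign changes around the cycle. Exactly $k$ of these changes end on a minus sign, so that

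$$
\mathcal G_p(h)=\omega^{-p}\sum_{\boldsymbol\tau}[\boldsymbol\tau]\,(-\zeta^2)^k\,h^{p-2k}\,e^{\omega t}. \tag{11}
$$

Write $p=2p'+\nu$ with $\nu\in\{0,1\}$. Substituting $h^2=\omega^2-\zeta^2$ gives

$$
\mathcal G_p(h)=h^\nu\sum_{\boldsymbol\tau}[\boldsymbol\tau]\sum_{b=k}^{p'}\binom{p'-k}{b-k}(-\zeta^2)^b\,\frac{e^{\omega t}}{\omega^{2b+\nu}}. \tag{12}
$$

By the symmetry $\boldsymbol\tau\to-\boldsymbol\tau$, we may replace $e^{\omega t}$ by $\cosh\omega t$ if $\nu=0$ and by $\sinh\omega t$ if $\nu=1$.

The individual terms have poles at $\omega=0$. However, $\mathcal G_p/h^\nu$ is even and entire in $h$, hence entire in $\omega^2$. The poles thus cancel, and each term can be replaced by its regular part. For $b\ge1$, a comparison of Taylor series shows that this part is

$$
(\mathrm{sgn}\,t)^\nu\int_0^{|t|}du\,\frac{(|t|-u)^{2b+\nu-2}}{(2b+\nu-2)!}\,\frac{\sinh(u\omega)}{\omega}.
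$$

The terms with $b=0$ add up to $\partial_h^\nu(2\cosh\omega)$.

All terms can now be inverted with Eqs. (7) and (9). A factor $h$ becomes $-\partial_s$, acting on a function that vanishes at $s=\pm1$. This yields our first result,

$$
\boxed{\;g^{(p)}_\zeta(x_1,\dots,x_p;s)=s^\nu+\frac{(-\partial_s)^\nu}{2w_\zeta(s)}\int_{|s|}^1du\,P(u)\,I_0\big(\zeta\sqrt{u^2-s^2}\big),\;} \tag{13}
$$

where the derivative acts on the integral only. The function $P$ is the piecewise polynomial

$$
P(u)=\sum_{\boldsymbol\tau:\,|t|>u}[\boldsymbol\tau]\,(\mathrm{sgn}\,t)^\nu\sum_{b=\max(k,1)}^{p'}\binom{p'-k}{b-k}(-\zeta^2)^b\,\frac{(|t|-u)^{2b+\nu-2}}{(2b+\nu-2)!}. \tag{14}
$$

For odd $p$, $P(0)$ is the coefficient of the cancelled pole $\omega^{-2}$. It therefore vanishes, and the derivative in Eq. (13) exists also at $s=0$.

For $p=2$, we find $P=-2\zeta^2$ when $|l_1-l_2|<u<1$ and $P=0$ otherwise, which is the real-space formula of Ref. [10]. The plateau observed there persists at all orders. Indeed, if every gap is at least $(1-|s|)/2$, all non-constant $\boldsymbol\tau$ have $|t|\le|s|$, and $g_\zeta^{(p)}$ does not depend on the positions.

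### C. Constraint correlation functions in momentum space

Let $n_1,\dots,n_p$ be integers with zero sum, $p\ge2$. We call them generic if no proper nonempty subset has zero sum. Equation (13) determines the Fourier coefficients at all momenta, but at generic ones they take a much simpler form.

For a given cyclic order of the points, the Fourier phase is $\exp(2\pi i\sum_aq_al_a)$, with $q_a=n_1+\dots+n_a$. We integrate Eq. (11) over the gaps using

$$
\int_{l_a\ge0} d^pl\;\delta\Big(1-\sum_al_a\Big)\,e^{\sum_az_al_a}=\sum_b\frac{e^{z_b}}{\prod_{a\ne b}(z_b-z_a)},\qquad z_a=\omega\tau_a+2\pi iq_a .
$$

The $z_a$ are distinct because the momenta are generic, and $e^{z_b}=e^{\omega\tau_b}$. In each term we relabel the points cyclically so that $b=p$. The cyclic orders and the choices of $b$ then combine into the $p!$ orderings of the momenta. The Fourier transform of $\mathcal G_p$ is thus $\tilde{\mathcal G}_p=e^{\omega}\Omega(\omega)+e^{-\omega}\Omega(-\omega)$, where

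$$
\Omega(\omega)=\omega^{-p}\sum_{\rm orderings}\ \sum_{\boldsymbol\tau:\,\tau_p=+}[\boldsymbol\tau]\,(-\zeta^2)^k\,h^{p-2k}\prod_{a=1}^{p-1}\frac1{\omega(1-\tau_a)-2\pi iq_a}. \tag{15}
$$

Reversing an ordering sends $q_a$ to $-q_{p-a}$, which shows that $\Omega$ is odd in $\omega$. Hence $\tilde{\mathcal G}_p=2h^\nu Q\sinh(\omega)/\omega$, where $Q=\omega\Omega/h^\nu$ is a rational function of $\omega^2$ once $h^2=\omega^2-\zeta^2$ is substituted.

Two facts determine the form of $Q$. First, $\tilde{\mathcal G}_p/h^\nu$ is entire. So $Q$ is regular at $\omega=0$ and has at most simple poles at $\omega^2=-\pi^2q^2$, where $q$ runs over the distinct absolute values of the sums of proper nonempty subsets of the momenta.

Second, $Q$ vanishes at infinity. The terms of Eq. (15) with $k=0$ add up to $(h/\omega)^p$ times a number independent of $\zeta$. This number is zero, because at $\zeta=0$ they are the only terms, and uniform configurations have no nonzero Fourier mode. The terms with $k\ge1$ contribute $O(\omega^{-2})$ to $Q$. It follows that

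$$
\tilde{\mathcal G}_p=h^\nu\sum_q\alpha_q\,\frac{2\zeta^2\sinh\omega}{\omega(\omega^2+\pi^2q^2)},\qquad
\alpha_q=\zeta^{-2}\lim_{\omega\to i\pi q}(\omega^2+\pi^2q^2)\,Q . \tag{16}
$$

The coefficients $\alpha_q$ are polynomials in $\zeta^2$, of degree less than $p'$.

For $p=2$, Eq. (15) gives a single term with $\alpha_q=1$. Each fraction in Eq. (16) is therefore the transform of $w_\zeta(s)g_\zeta(q;s)/2$, and we obtain

$$
\boxed{\;g_\zeta^{(p)}(n_1,\dots,n_p;s)=\frac1{2w_\zeta(s)}\,(-\partial_s)^\nu\sum_q\alpha_q\,w_\zeta(s)\,g_\zeta(q;s).\;} \tag{17}
$$

At generic momenta, the whole hierarchy is thus generated by Eq. (1).

For $p=3$, the two orderings that start with $n_1$ contribute $1/(\pi^2n_2n_3)$ to $\alpha_{|n_1|}$, and similarly for the other momenta. All triples of nonzero momenta with zero sum are generic, and

$$
g_\zeta^{(3)}(n_1,n_2,n_3;s)=-\frac{1}{2\pi^2n_1n_2n_3}\Big(\partial_s+\frac{w_\zeta'(s)}{w_\zeta(s)}\Big)\sum_{a=1}^3n_a\,g_\zeta(n_a;s). \tag{18}
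$$

At $\zeta=0$ there is a single up domain. For any nonzero momenta with zero sum, its position drops out and

$$
g_0^{(p)}(n_1,\dots,n_p;s)=\prod_{a=1}^p\frac{2\sin(\pi n_a(1+s)/2)}{\pi n_a}. \tag{19}
$$

For $p=3$, this agrees with the limit $\zeta\to0$ of Eq. (18).

## IV. Scaling limit in higher dimensions

We now fix $d\ge2$ and $K>K_c$, and denote the spontaneous magnetization by $m^*$. The scaling limit is

$$
L\to\infty,\qquad N\ge A^{11},\qquad \zeta_N\to\zeta\in[0,\infty),\qquad \frac{S}{m^*NA}\to s\in(-1,1). \tag{20}
$$

### A. Reduction to two levels

Our starting point is the spectrum anticipated in Ref. [1], which we derive in App. A from known mixing estimates. The eigenvectors $|0\rangle$ and $|1\rangle$ of $T$, with eigenvalues $e^{\pm\epsilon}$, are respectively even and odd under spin reversal. All other eigenvalues are at most $e^{-c}$, and

$$
e^{-CA}\le\epsilon\le e^{-cL},\qquad m_{\mathbf r}\equiv\langle0|\sigma_{\mathbf r}|1\rangle\to m^*\ \text{ uniformly in }\mathbf r. \tag{21}
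$$

In particular, the condition $N\ge A^{11}$ is automatic when $\zeta>0$.

In App. B we deduce that, on a disk $|\eta|\le\eta_0$ independent of $L$,

$$
T(\eta)^\ell=e^{\ell f(\eta)}\,U(\eta)\,e^{\ell[\epsilon\hat\sigma_x+B(\eta)\hat\sigma_z]}\,V(\eta)+O(e^{-c\ell}). \tag{22}
$$

Here $U$ maps $\mathbb C^2$ into the space of slice states, and $VU=1$. The functions $U,V,f,B$ are analytic and bounded uniformly in $L$. The function $f$ is even with $f(0)=0$, the function $B$ is odd with $\mu\equiv B'(0)\to m^*$, and both are real for real $\eta$. Finally, $V(0)\sigma_{\mathbf r}U(0)=m_{\mathbf r}\hat\sigma_z$.

The coefficient of $\hat\sigma_x$ in Eq. (22) is exactly $\epsilon$, whatever the field. This is what allows us to use the kernels of Sec. III, even when $\zeta_N$ is exponentially small.

We call a quantity *negligible* if it is $O(e^{-cN^{1/5}/A})$. The exponent $N^{1/5}/A$ is at least as large as both $A^{6/5}$ and $N^{1/10}$. A negligible quantity thus remains so when multiplied by any fixed power of $N$, $2^A$ or $1/\epsilon$.

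By Eq. (5), the region $|y|>Y\equiv N^{-2/5}$ is negligible in Eqs. (3) and (4), provided that $\ell$ and the $N_a$ are of order $N$. So is the remainder in Eq. (22). After multiplication by $\mu\ell A/2$, we are left with integrals of the form

$$
\mathcal I_\ell[\Phi]=\mu\ell\int_{-Y}^Y\frac{dy}{2\pi}\,e^{-iyS/A+\ell f(iy)}\,\Phi(iy). \tag{23}
$$

Let $cN\le\ell\le N$ and $s_\ell=S/(\mu\ell A)$, and let $F$ be analytic and uniformly bounded on $|\eta|\le\eta_0$. The following three estimates are proved in App. B.

**(i)** If $|s_\ell\mp1|\ge\delta$ for a fixed $\delta>0$, then $\mathcal I_\ell[Fe^{\pm\ell B}]$ is negligible.

**(ii)** If $\rho$ is supported in $[-1,1]$ and has total variation $\|\rho\|$, then

$$
\mathcal I_\ell\Big[F\int du\,\rho(u)\,e^{u\ell B}\Big]=F(0)\,(\rho*\gamma)(s_\ell)+O\big(\|\rho\|N^{-1/5}\big),
$$

where $\gamma$ is a centered Gaussian density, independent of $F$ and $\rho$, with variance $O(1/N)$.

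**(iii)** If $F(0)=F'(0)=0$ and $u$ is real, then $\mathcal I_\ell[Fe^{u\ell B}]=O(N^{-1/5})$.

### B. Constraint partition function

For $\mathbf Z_N(S)$, the function $\Phi$ is given by Eq. (7) with $\zeta=\zeta_N$ and $h=NB$. The term $2\cosh h$ is negligible by (i). To the other term we apply (ii), with $\|w_{\zeta_N}\|=O(\zeta_N^2)$. Since $w_\zeta(s)/\zeta^2$ is continuous in $(\zeta,s)$ and at least $1/2$, we find

$$
\frac{\mu NA}2\,\mathbf Z_N(S)=w_{\zeta_N}(s)\,[1+o(1)]. \tag{24}
$$

The error is relative, including when $\zeta_N\to0$.

### C. Constraint correlation functions

We first assume $\zeta>0$. Let $j_a/N\to x_a$, with distinct limits on the circle, and set $l_a=N_a/N$. In Eq. (4) we have

$$
\Phi(\eta)=\mathrm{Tr}\prod_{a=1}^pO_a(\eta)\,e^{l_a[\zeta_N\hat\sigma_x+NB(\eta)\hat\sigma_z]},\qquad O_a=V\sigma_{\mathbf r_a}U . \tag{25}
$$

We write out the trace and split every matrix element of the exponentials according to Eq. (10). This produces a fixed number of terms, of three kinds.

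1. Terms with no kernel $\kappa$ and only diagonal elements of the $O_a$ have the form $Fe^{\pm NB}$. They are negligible by (i).
2. Terms with no kernel and some off-diagonal element of the $O_a$ contain at least two such elements, since the trace is cyclic. Each vanishes at $\eta=0$, so these terms are $O(N^{-1/5})$ by (iii).
3. Terms with at least one kernel are covered by (ii), since translations and convolutions of the kernels have bounded variation.

In the third group, (ii) replaces $O_a(\eta)$ by $O_a(0)=m_{\mathbf r_a}\hat\sigma_z$. By Eq. (8), the densities $F(0)\rho$ then add up to $w_{\zeta_N}g^{(p)}_{\zeta_N}\prod_am_{\mathbf r_a}$. This sum is bounded and jointly continuous in its arguments, so the convolution with $\gamma$ has no effect in the limit. Dividing by Eq. (24), we get

$$
G_N^{(p)}\to(m^*)^p\,g_\zeta^{(p)}(x_1,\dots,x_p;s).
$$

As $|G_N^{(p)}|\le1$, the Fourier coefficients converge as well.

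For $\zeta=0$, the errors above need not be small compared with Eq. (24). We show directly that two walls dominate. Fix a small $\delta>0$ and a large integer $R$, and let $\ell=\lfloor N/R\rfloor$. Let $u_j$ be the magnetization of the window of $\ell$ slices starting at $j$, divided by $\mu\ell A$. We call the window *bad* if $\big||u_j|-1\big|\ge\delta$.

Let $S'$ be a bad value of the window magnetization. We insert Eqs. (22) and (10) into Eq. (3). The terms without kernel are negligible by (i). Those with a kernel obey (ii), with $\|\rho\|=O(\ell\epsilon)$ and $F$ an operator of rank one. In Hilbert–Schmidt norm, this gives

$$
\|\mathbf T_\ell(S')\|_2\le C\epsilon/A. \tag{26}
$$

Set $W(y)=\sum_{S'\,{\rm bad}}e^{iyS'/A}\,\mathbf T_\ell(S')$. The sum has at most $\ell A+1$ terms. Equation (26) and Parseval's identity then imply

$$
\|W(y)\|_2\le C\ell\epsilon,\qquad \int_{-\pi A/2}^{\pi A/2}\frac{dy}{\pi A}\,\|W(y)\|_2^2\le C\ell\epsilon^2/A .
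$$

Consider three disjoint windows, separated by $\ell_1,\ell_2,\ell_3$ slices. The operator norm of $T(iy)$ is $e^\epsilon$. The weight of the configurations with total magnetization $S$ in which all three windows are bad is therefore

$$
\int_{-\pi A/2}^{\pi A/2}\frac{dy}{\pi A}\,e^{-iyS/A}\,\mathrm{Tr}\prod_{a=1}^3W(y)T(iy)^{\ell_a}\le C\,\frac{\ell^2\epsilon^3}{A}\le C\,\frac{\zeta_N^3}{NA}. \tag{27}
$$

By Eq. (24), this event has conditional probability $O(\zeta_N)$.

We now keep only the windows starting on a grid of spacing $\lfloor\delta\ell\rfloor$. Their number is bounded as $L\to\infty$. With conditional probability tending to one, there are thus no three disjoint bad ones, and the starting points of the bad ones lie in two arcs of length at most $2\ell$.

Over one grid step, $u_j$ changes by at most $2\delta/\mu$. For small $\delta$, it cannot pass from the vicinity of $+1$ to that of $-1$ without a bad grid window. Since also $|u_j|\le1/\mu$, the profile $x\mapsto u_{\lfloor Nx\rfloor}$ is within $O(\delta+1/R)$ in $L^1$ of a $\pm1$ profile with at most two domains. The mean of $u_j$ is exactly $S/(\mu NA)$, so the up domain has length $(1+s)/2+O(\delta+1/R)+o(1)$.

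The $n$-th Fourier coefficient of $u_j$ is $\tilde\sigma_n/\mu+O(1/R)$. Hence, with conditional probability tending to one,

$$
\tilde\sigma_{n_1}\cdots\tilde\sigma_{n_p}=(m^*)^p\,g_0^{(p)}(n_1,\dots,n_p;s)+O(\delta+1/R)+o(1),
$$

where the implied constant does not depend on $\delta$ or $R$. We let $L\to\infty$, and then $\delta\to0$ and $R\to\infty$. This completes the proof of our main result.

**Theorem.** *Let $d\ge2$ and $K>K_c$. In the limit (20), for all $p\ge2$ and all nonzero integers $n_1,\dots,n_p$ with zero sum,*

$$
\boxed{\;\langle\tilde\sigma_{n_1}\cdots\tilde\sigma_{n_p}\rangle_S\to(m^*)^p\,g^{(p)}_\zeta(n_1,\dots,n_p;s).\;} \tag{28}
$$

*If $\zeta>0$ and $j_a/N\to x_a$ with distinct limits on the circle, then also, for arbitrary transverse positions,*

$$
\langle\sigma_{j_1,\mathbf r_1}\cdots\sigma_{j_p,\mathbf r_p}\rangle_S\to(m^*)^p\,g^{(p)}_\zeta(x_1,\dots,x_p;s). \tag{29}
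$$

*The limits are the functions of Sec. III, given by Eqs. (13), (17) and (19).*

## V. Discussion

Equation (1) is the first member of an explicit hierarchy, which describes long Ising boxes throughout the ordered phase in any dimension. The dimension and the temperature enter only through $m^*$ and $\xi$. For instance, in a three-dimensional box with $L^{22}\le N\ll\xi$,

$$
\langle|\tilde\sigma_n|^2\rangle_S\to\frac{2(m^*)^2}{\pi^2n^2}\big[1-\cos(\pi n(1-|s|))\big].
$$

The $n$-th mode thus vanishes at $n-1$ values of $s$ inside the coexistence interval. The oscillations are absent from the critical simulations in three dimensions [10], but below $T_c$ they are present with full amplitude, for every $n\ge2$.

The higher-order functions provide benchmarks for the FRG. The flow of the two-point function in Ref. [9] requires the three-point vertex at nonzero momenta, which is approximated there by a quadratic polynomial in the momenta. The exact vertex is $-g^{(3)}_\zeta/\prod_ag^{(2)}_\zeta(n_a,-n_a;s)$, and follows from Eq. (18). At $\zeta=0$ it equals

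$$
-\prod_{a=1}^3\frac{\pi n_a}{2\sin(\pi n_a(1+s)/2)}.
$$

It has poles at momentum-dependent magnetizations, which a polynomial ansatz cannot reproduce.

Two questions remain open. The exponent $11$ in Eq. (20) comes from our estimates. We expect $N/L\to\infty$ to suffice, but have not proved it. Also, the proof needs $T<T_c$, where two levels separate from the rest of the spectrum, so it does not determine the critical two-dimensional function.

## Appendix A: The two lowest levels of the transfer matrix

We use the Fortuin–Kasteleyn representation [13], with bond probability $1-e^{-2K}$. The average of a product of spins over a set is the probability that every cluster meets this set in an even number of sites. We work on a finite cylinder with free ends. All bounds are uniform in its length, so they pass to the state $|0\rangle$.

### 1. Known estimates

Let $\mathsf B_k=[-k,k]^d$. We call this box *good* if it contains an open cluster touching its $2d$ faces, and if every open path of diameter at least $k$ in the box belongs to this cluster. For $K>K_c$ there is $c>0$ such that the following holds for large $k$ and any boundary condition on $\mathsf B_{2k}$.

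**(F1)** Changing the boundary condition changes the probability of any event in $\mathsf B_k$ by at most $e^{-ck}$.

**(F2)** The box $\mathsf B_k$ is good with probability at least $1-e^{-ck}$.

For $d\ge3$, (F1) follows from the ratio weak mixing theorem of Duminil-Copin, Goswami and Raoufi (Ref. [14], Corollary 1.4). One conditions on a fully open or fully closed shell, and all other boundary conditions lie between these two. Estimate (F2) is due to Pisztora and Bodineau [15,16], and is stated in Sec. 3.1 of Ref. [14].

For $d=2$, the dual model is subcritical, and its connection probabilities decay exponentially even with wired boundary conditions (Ref. [17], Theorem 1.2). With probability $1-e^{-ck}$, no dual path of diameter $k/4$ then meets $\mathsf B_{3k/2}$. In that case $\mathsf B_k$ is good, and an open circuit screens it from the boundary. This gives both estimates; see also Ref. [18].

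We take $k=\lfloor L/10\rfloor$, so that the translates of $\mathsf B_{2k}$ fit in the cylinder. If two good boxes have adjacent centers, their large clusters are connected, because each crosses the intersection of the boxes.

### 2. Even sector

A slab of length $L$ is called *simple* if at most one of its clusters joins its two faces. This is the case when all boxes centered on its middle slice are good. Whatever the bonds outside, a slab thus fails to be simple with probability at most $e^{-cL}$.

Let $\Pi_j$ be the partition of slice $j$ induced by the open bonds up to that slice. The bonds further to the right depend on these only through $\Pi_j$, so $(\Pi_j)$ is a Markov chain.

Consider the slab $[j+L,j+2L]$. For any $\Pi_j$, we couple its configuration monotonically with that for wired $\Pi_j$. By (F1) and a union bound over the bonds, the two agree except with probability $e^{-cL}$. If the slab is simple, its configuration determines $\Pi_{j+2L}$: two sites connected through bonds to the left of the slab both belong to its unique crossing cluster. The chain therefore contracts total variation by a factor $e^{-cL}$ every $2L$ steps.

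Now let $X$ be an even subset of slice $0$, and $X'$ its translate to slice $\ell$. Let $E_X$ be the event that all clusters of the configuration restricted to slices $j\le\ell/3$ meet $X$ evenly. Define $E_{X'}$ in the same way for $j\ge2\ell/3$.

Suppose that there is a simple slab between $0$ and $\ell/3$. Then at most one restricted cluster meeting $X$ reaches slice $\lfloor\ell/3\rfloor$. The others are complete clusters, and their parities fix that of the remaining one because $|X|$ is even. With a simple slab on each side, the events representing $\langle\sigma_X\rangle$, $\langle\sigma_{X'}\rangle$ and $\langle\sigma_X\sigma_{X'}\rangle$ thus coincide with $E_X$, $E_{X'}$ and $E_X\cap E_{X'}$.

Each third of the interval contains of order $\ell/L$ disjoint slabs. The probability that a simple slab is missing on one side, and the covariance of $E_X$ and $E_{X'}$, are both bounded by $C_L(e^{-cL})^{c\ell/L}$. Hence

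$$
\big|\langle\sigma_X\sigma_{X'}\rangle-\langle\sigma_X\rangle\langle\sigma_{X'}\rangle\big|\le C_L\,e^{-c\ell}, \tag{A1}
$$

where only the prefactor depends on $L$. The vectors $\sigma_X|0\rangle$ span the even sector, since $|0\rangle$ has positive entries. Letting $\ell\to\infty$ shows that the two largest even eigenvalues satisfy $\lambda_0'\le e^{-c}\lambda_0$.

### 3. Odd sector

Let $\lambda_1\ge\lambda_1'$ be the two largest odd eigenvalues. Consider two sites $\ell\ge L$ slices apart. If all boxes centered between their slices are good, the sites are connected exactly when each is connected to the boundary of its own box. By (F1), this double event has probability $(m^*)^2+o(1)$. With (F2), we get

$$
\langle\sigma_{0,\mathbf r}\sigma_{\ell,\mathbf r'}\rangle=(m^*)^2+o(1),\qquad\text{uniformly for } L\le\ell\le e^{cL}. \tag{A2}
$$

The left-hand side is at most $(\lambda_1/\lambda_0)^\ell$. Taking $\ell=\lfloor e^{cL}\rfloor$ shows that $\lambda_1$ is the second eigenvalue of $T$, and that $\epsilon\le e^{-cL}$ with a smaller $c$.

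To control $\lambda_1'$, we show that

$$
\lambda_1\lambda_1'\le\lambda_0\lambda_0' . \tag{A3}
$$

We take two replicas and use the variables $t=(\sigma+\sigma')/2$ and $\bar t=(\sigma-\sigma')/2$, as in the proofs of correlation inequalities by Ginibre and Lebowitz [19]. On each site, the functions $t,\bar t,t^2,\bar t^2$ are orthogonal with equal norms. The kernel of $T\otimes T$ is a power series in the $t$'s and $\bar t$'s with nonnegative coefficients, and every monomial has a nonnegative sum over configurations. So $T\otimes T$ has nonnegative entries in the product basis.

The subspace that is odd under both $t\to-t$ and $\bar t\to-\bar t$ is spanned by basis vectors. It is the direct sum of the antisymmetric squares of the even and odd sectors. On these two pieces, the top eigenvalues are $\lambda_0\lambda_0'$ and $\lambda_1\lambda_1'$ respectively.

The exchange $t\leftrightarrow\bar t$ permutes the basis and reverses the second replica. It acts as $+1$ on the first piece and as $-1$ on the second. By the Perron–Frobenius theorem, the subspace has a nonnegative top eigenvector. Adding its image under the exchange gives a nonzero top eigenvector in the first piece, which proves Eq. (A3).

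Thus $\lambda_1'\le e^{2\epsilon-c}\lambda_0$, and the doublet is separated from the rest of the spectrum by a uniform gap. Equation (A2) at $\ell=L$ now reads $m_{\mathbf r}m_{\mathbf r'}=(m^*)^2+o(1)$. With a suitable sign for $|1\rangle$, this gives $m_{\mathbf r}\to m^*$.

Finally, consider the stochastic matrix $T(\sigma,\sigma')\langle\sigma'|0\rangle/(\lambda_0\langle\sigma|0\rangle)$. Any two of its rows agree entrywise within a factor $e^{4KA}$. Hence $\lambda_1/\lambda_0\le1-e^{-4KA}$, which is the lower bound on $\epsilon$ in Eq. (21).

## Appendix B: Two-level form and Fourier integrals

### 1. Derivation of Eq. (22)

The matrix $T(\eta)$ is conjugate to the complex symmetric matrix $T_s(\eta)=e^{\eta\hat m/2}Te^{\eta\hat m/2}$. Since $\|\hat m\|=1$, we have $\|T_s(\eta)-T\|\le C|\eta|$. The gap of $T$ is uniform, so analytic perturbation theory [20] applies on a disk independent of $L$. It provides a bounded, analytic, symmetric spectral projector $\mathsf P(\eta)$ of rank two, with $\|T_s^\ell(1-\mathsf P)\|\le Ce^{-c\ell}$.

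Let $J$ map the basis of $\mathbb C^2$ to $(|0\rangle\pm|1\rangle)/\sqrt2$, and set $U_0=\mathsf PJ(J^t\mathsf PJ)^{-1/2}$. Then $U_0^tU_0=1$ and $U_0U_0^t=\mathsf P$. The symmetric $2\times2$ matrix $U_0^tT_sU_0$ is close to the identity, so we can write

$$
U_0^tT_sU_0=\exp\big(f+\beta_x\hat\sigma_x+\beta_z\hat\sigma_z\big).
$$

Spin reversal sends $\eta$ to $-\eta$ and acts as $\hat\sigma_x$ on $\mathbb C^2$. Hence $f$ and $\beta_x$ are even, and $\beta_z$ is odd. At $\eta=0$ we have $f=0$ and $\beta_x=\epsilon$. Using $J^tU_0'(0)=0$, the first order in $\eta$ gives

$$
\beta_z'(0)=\epsilon\coth(\epsilon)\,A^{-1}\sum_{\mathbf r}m_{\mathbf r}\to m^*.
$$

Now define $B$ by $B^2=\beta_x^2+\beta_z^2-\epsilon^2$. We have $B^2/\eta^2=\beta_z'(0)^2+O(\epsilon)+O(\eta^2)$. After reducing $\eta_0$, there is thus an odd analytic branch with $B'(0)\to m^*$.

Let $\mathsf R$ be the rotation by the angle $\vartheta$ in the $(\hat\sigma_x,\hat\sigma_z)$ plane, where

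$$
\tan(\vartheta/2)=\frac{\beta_x-\epsilon}{\beta_z+B}.
$$

This angle is analytic and $O(\eta)$. It satisfies $\beta_x\cos\vartheta-\beta_z\sin\vartheta=\epsilon$ and $\beta_x\sin\vartheta+\beta_z\cos\vartheta=B$. Thus $\mathsf R^t(\beta_x\hat\sigma_x+\beta_z\hat\sigma_z)\mathsf R=\epsilon\hat\sigma_x+B\hat\sigma_z$. Equation (22) follows with $U=e^{\eta\hat m/2}U_0\mathsf R$ and $V=\mathsf R^tU_0^te^{-\eta\hat m/2}$, and $U(0)=V(0)^t=J$.

### 2. Proof of the estimates (i)–(iii)

For real $y$, $f(iy)$ is real and $B(iy)$ is purely imaginary. The two doublet eigenvalues of $T(iy)$ have product $e^{2f(iy)}$, and Eq. (5) bounds the spectral radius. Therefore

$$
f(iy)\le\epsilon-cy^2/A. \tag{B1}
$$

In particular, $e^{\ell f(iy)}$ is bounded. The integral in (iii) is then at most $C\ell Y^3=O(N^{-1/5})$.

For (i), the integrand is $Fe^{\ell\varphi}$, with $\varphi(\eta)=f(\eta)\pm B(\eta)-\mu s_\ell\eta$. For $|\eta|\le2Y$,

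$$
\varphi'(\eta)=\mu(\pm1-s_\ell)+O(Y).
$$

We translate the segment $[-iY,iY]$ by the real amount $Y^2$, in the direction in which $\mathrm{Re}\,\varphi$ decreases. On the translated segment, $\mathrm{Re}\,\varphi\le\epsilon-c\delta Y^2$. On the two horizontal pieces, $\mathrm{Re}\,\varphi\le f(iY)\le\epsilon-cY^2/A$. As $\ell Y^2\ge cN^{1/5}$, all three contributions are negligible.

For (ii), write $f(iy)=-\chi y^2/2+O(y^4)$, where $\chi=f''(0)$ is bounded. We evaluate Eq. (B1) at $y=Y$. Both $Y^2$ and $\epsilon/Y^2=O(N^{-1/5})$ are $o(1/A)$, so $\chi\ge c/A$.

Let $\hat\rho(v)=\int du\,\rho(u)e^{iuv}$. One integration by parts bounds both $\hat\rho$ and $\hat\rho'$ by $C\|\rho\|/(1+|v|)$. For $|y|\le Y$, we have

$$
\ell B(iy)=i\big[\mu\ell y+O(\ell|y|^3)\big],\qquad F(iy)=F(0)+O(|y|),\qquad e^{\ell f(iy)}=e^{-\ell\chi y^2/2}\big[1+O(\ell y^4)\big].
$$

Replacing each factor by its leading term changes $\mathcal I_\ell$ by at most

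$$
C\|\rho\|\,\ell\int_{-Y}^Ydy\,\frac{\ell|y|^3+|y|}{1+\ell|y|}=O\big(\|\rho\|N^{-1/5}\big).
$$

Since $\chi\ge c/A$, extending the resulting integral to the whole line costs $\|\rho\|$ times a negligible quantity. With $v=\mu\ell y$, it becomes

$$
F(0)\int_{-\infty}^\infty\frac{dv}{2\pi}\,e^{-ivs_\ell}\,e^{-\chi v^2/(2\mu^2\ell)}\,\hat\rho(v)=F(0)\,(\rho*\gamma)(s_\ell),
$$

where $\gamma$ has variance $\chi/(\mu^2\ell)=O(1/N)$. The same arguments apply to operator-valued $F$, in Hilbert–Schmidt norm.
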